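\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remarks}[subsection]{Remarks}
\numberwithin{equation}{section}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\ep{\epsilon}
\def\la{\lambda}\def\si{\sigma}\def\om{\omega}
\def\Ga{\Gamma}\def\Th{\Theta}\def\La{\Lambda}\def\Om{\Omega}
\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\p{\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Optimal conditions for differentiable roots of complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

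\begin{document}

\begin{abstract}
For curves of monic complex polynomials whose roots have prescribed finite orders of contact, we find the exact number of derivatives of the coefficients which makes every root with a Taylor expansion of order $q$ a $C^q$-function. For $C^{nq}$-curves of degree $n$ we characterize the $C^q$-roots without any assumption on the contact.
\end{abstract}

\maketitle

\section{Introduction}

Let $I\subseteq\R$ be an open interval and let
\[
P(t,z)=z^n+\sum_{j=1}^n a_j(t)z^{n-j},\qquad a_j\in C^p(I,\C).
\]
As in \cite{R14}, we call $P$ a \emph{$C^p$-curve of polynomials}, and we call it \emph{$C^q$-solvable} if $P=\prod_j(z-\la_j)$ with $\la_j\in C^q(I,\C)$. The continuous roots of a $C^n$-curve are locally absolutely continuous, and their optimal Sobolev class is known \cite{PR18}. If $P$ is moreover \emph{hyperbolic}, i.e., has only real roots, then it is $C^1$-solvable \cite{Br79,COP12}, but in general not $C^{1,\al}$-solvable \cite{BBCP06}. Higher regularity depends on how the roots meet. Hyperbolic $C^\infty$-curves are $C^\infty$-solvable if their roots have no infinite contact \cite{AKLM98}, or if the coefficients are definable in an o-minimal structure \cite{R11}. For $z^2=f\ge0$ there are conditions at the local minima of $f$ which allow for infinite contact \cite{BBCP06,BCP10,GZ23}. A survey is \cite{PRs}.

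Bierstone asked for the conditions for $C^q$-solvability in terms of $p$ and the orders of contact. The closest result is the main theorem of Rainer \cite{R14}. He attaches trees and numbers $\ga\le\Ga\le\hat\Ga$ to $P$. He excludes infinite contact and assumes that the trees are \emph{admissible}, which means that they are visible in the Taylor polynomials of $P$. Then $C^{k+\Ga}$-curves with ``good'' trees are $C^{k+\ga}$-solvable, $C^\Ga$-curves with ``fair'' trees are $C^\ga$-solvable, and $C^{1+\hat\Ga}$-curves with ``bad'' trees are $C^\ga$-solvable. The theorem says nothing for $p<\Ga$, and the optimality of its third statement was left open.

We treat all $p$ and $q$, and we do not assume admissibility. With every set $S$ of distinct roots we associate two numbers $\ga(S)\le\Ga(S)$, see \ref{numbers}, and we put
\[
\Th_q=\max_S\ \min\Big\{q+\Ga(S)-\ga(S),\ q\,\frac{\Ga(S)}{\ga(S)}\Big\},
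\]
where $0/0=1$. We prove:
\begin{itemize}
\item If the roots have finite order of contact at $t_0$ and $p\ge\Th_q$, then a continuous root is $C^q$ near $t_0$ if and only if it has a Taylor expansion of order $q$ at $t_0$ (Theorem~\ref{main}). The bound is optimal for each system of contact orders and multiplicities that occurs for a $C^q$-solvable real analytic curve (Example~\ref{ex:opt}).
\item If $p\ge nq$, then a continuous root is $C^q$ if and only if it has uniform Taylor expansions along the closure of the set of local minima of its distances to the other roots (Theorem~\ref{crit}). Infinite contact and oscillation are allowed here, and $nq$ is optimal.
\item If the distances of the roots do not oscillate and $p$ satisfies an explicit condition, always true for $p\ge nq$, then $P$ is $C^q$-solvable if and only if all orders of contact below $q$ are integers (Theorem~\ref{solv}).
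\end{itemize}
The last result contains the three statements of \cite{R14}. The third of them turns out not to be optimal. Corollary~\ref{bad} and Example~\ref{ex:bad} give the exact replacement of $1+\hat\Ga$ when no two roots are identical. One question remains open, see \ref{rem:solv}(2).

The curve $z^2-f(t)$, with $|f(t)|\asymp|t|^{2m}$ and $f\in C^p$, shows what happens without admissibility. If $p<2m$, the Taylor polynomial of $f$ at $0$ vanishes. But on an interval of length $h=|t|^{2m/p}$ around $t$ we can interpolate between the size of $f$ and that of $f^{(p)}$. This gives $(\sqrt f)^{(q)}=o(|t|^mh^{-q})$, which tends to $0$ if $p\ge2q$. Interpolation at such a scale is familiar from \cite{GG13,PR18}. In higher degree there are several scales. We separate them by a triangular normal form for the power sums of the roots in Sections~\ref{sec:nf} and~\ref{sec:fin}, and by means of the roots of the derivatives $\p_z^kP$ in Section~\ref{sec:arb}.

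\subsection*{Notation and conventions}
Unless stated otherwise, $1\le q\le p$ are integers. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. A function $\la$ has a \emph{Taylor expansion of order $q$} at $a$ if $\la(t)=\pi(t)+o(|t-a|^q)$ for a polynomial $\pi$ of degree $\le q$. The \emph{halves} of $[t-h,t+h]$ are $[t-h,t]$ and $[t,t+h]$. The diameter of $f(J)$ is denoted by $\osc_Jf$.

\section{Preliminaries on polynomials}

Every $C^0$-curve is $C^0$-solvable \cite[II Thm.~5.2]{Kato}. For finite $q$, local $C^q$-solvability implies global $C^q$-solvability \cite[Section~2]{R14}. A continuous root of constant multiplicity $w$ of a $C^p$-curve is $C^p$, since it is a simple root of $\p_z^{w-1}P$.

\begin{lemma}\label{small}
If $Q=\sum_{i\le n}c_iz^i$ has at least $k$ zeros in $\{|z|\le R\}$, $R>0$, then $|c_i|R^i\le C_n\max_{j\ge k}|c_j|R^j$ for all $i<k$.
\end{lemma}

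\begin{proof}
We may assume $R=1$. Write $Q=AB$, where $A$ is monic of degree $k$ with zeros in the closed unit disc. The coefficients of $A$ are bounded, and Euclidean division computes $B$ from $A$ and $c_k,\dots,c_n$.
\end{proof}

The next proof is the Wronskian argument known from the Mason--Stothers theorem.

\begin{lemma}\label{wronski}
Let $A,B$ be monic of degree $s$, with all their roots of multiplicity $\ge k$. If the coefficients of $z^j$ in $A$ and $B$ agree for $j\ge k-1$, then $A=B$.
\end{lemma}

\begin{proof}
This is clear if $k=1$, and also if $s<2k$, for then $A$ and $B$ are powers of linear polynomials. Otherwise consider $W=A'B-AB'=(A-B)'B-(A-B)B'$. It has degree $\le s+k-3$ and at least $2s-2s/k$ zeros, counted with multiplicity. Since $s(1-2/k)\ge2k-4>k-3$, we get $W=0$.
\end{proof}

For $J=[t-h,t+h]$ and $f\in C^p(J)$ let $\|f\|_h=\max_{0\le j\le p}h^j\sup_J|f^{(j)}|$.

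\begin{lemma}\label{interp}
If $J'$ is a half of $J$, then $\|f\|_h\le C_p(\sup_{J'}|f|+h^p\osc_Jf^{(p)})$.
\end{lemma}

\begin{proof}
Rescale to $h=1$ and subtract the Taylor polynomial of degree $p$ at $t$. On polynomials of degree $\le p$ all norms are equivalent.
\end{proof}

\section{A normal form associated with the orders of contact}\label{sec:nf}

\subsection{Associated numbers}\label{numbers}
We say that $P$ has \emph{finite order of contact at $0^+$} if, for small $t\ge0$,
\[
P(t,z)=\prod_{i=1}^l(z-\la_i(t))^{w_i},\qquad |\la_i(t)-\la_j(t)|\asymp t^{m_{ij}}\quad(i\ne j),
\]
with continuous $\la_i$ and $m_{ij}\in\Q_{\ge0}$. The definition at $0^-$ is analogous, and the data on the two sides may differ. With $m_{ii}=\infty$ we have $m_{ik}\ge\min\{m_{ij},m_{jk}\}$. For $j\in S\subseteq\{1,\dots,l\}$ let
\[
\mu_j(S)=\sum_{i\in S\setminus j}m_{ij},\qquad m_j(S)=\max_{i\in S\setminus j}m_{ij},
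\]
both being $0$ if $S=\{j\}$. Put
\begin{gather*}
\mu(S)=\max_{j\in S}\mu_j(S),\qquad \Ga(S)=\max_{j\in S}\big(\mu_j(S)+m_j(S)\big),\qquad \ga(S)=\Ga(S)-\mu(S),\\
\Th_q=q+\max_{S\ne\emptyset}\frac{q\,\mu(S)}{\max\{q,\ga(S)\}}.
\end{gather*}
This is the number from the introduction. It does not depend on the $w_i$. If $\mu_j(S)=\mu(S)$, then $\ga(S)\ge m_j(S)$; hence $q\le\Th_q\le lq$. For smooth $\la_i$, the numbers $\Ga(S)$ and $\ga(S)$ are those which \cite{R14} attaches to $\prod_{i\in S}(z-\la_i)$. For $1\le k\le l$ we also need
\[
\al_k=\min_{|S|=k}\Ga(S),\qquad \be_k=\min_{|S|=k}\ga(S),\qquad A_k=\al_1+\dots+\al_k,\qquad A_0=0.
\]
Since $\Ga(S)$ increases with $S$, we have $0=\al_1\le\dots\le\al_l$.

\subsection{Configurations with given contact}\label{config}
Choose $N\ge1$ with $Nm_{ij}\in\N$ for $i\ne j$, and write $t=\tau^N$. For each $i\ge2$ pick $i'<i$ with $m_{ii'}$ maximal. Define polynomials in $(\xi,\tau)\in\C^l\times\C$ by
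\[
\La_1=\xi_1,\qquad \La_i=\La_{i'}+t^{m_{ii'}}\xi_i,\qquad s_k=\frac1k\sum_iw_i\La_i^k.
\]
For $j<i$ we have $m_{ii'}\ge m_{ij}$ and $m_{i'j}\ge m_{ij}$. By induction on $i$, each $t^{-m_{ij}}(\La_i-\La_j)$ is therefore a polynomial. Let $\Om$ be the set of $\xi$ such that none of these vanishes at $(\xi,0)$. It is open and dense.

Fix $\xi\in\Om$ and $S$, and let $t\searrow0$. For $i\in S$ put
\[
C_i=\{a:m_{ai}>m_i(S)\},\qquad w(C_i)=\sum_{a\in C_i}w_a,\qquad \psi_i(z)=\prod_{a\in S\setminus i}(z-\La_a).
\]
The sets $C_i$ are disjoint, and $m_{ab}\le m_i(S)$ if $a\in C_i$, $b\notin C_i$. We have $|\psi_i(\La_i)|\asymp t^{\mu_i(S)}$ and, for $i,j\in S$,
\begin{equation}\label{lagr}
\psi_j(z)/\psi_i(\La_i)=\delta_{ij}+o(1)\qquad\text{if } z=\La_i+o(t^{m_i(S)}).
\end{equation}
Let $d$ be the differential at fixed $\tau$, and let $\om_k=ds_1\wedge\dots\wedge ds_k$, $\om_0=1$.

\begin{lemma}\label{minors}
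Let $1\le k\le l$.
\begin{enumerate}
\item For all $r$, the form $\om_{k-1}\wedge ds_r$ is divisible by $t^{A_k}$.
\item For all $j$, the form $\om_{k-1}\wedge d\La_j$ is divisible by $t^{A_{k-1}+\be_k}$.
\item The form $t^{-A_k}\om_k$ has no zero on $\Om\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to estimate these forms for fixed $\xi\in\Om$ as $t\searrow0$. Let $V(S)$ be the Vandermonde determinant of $(\La_i)_{i\in S}$ and $d\La_S=\bigwedge_{i\in S}d\La_i$. We claim that
\begin{equation}\label{vand}
V(S)\,d\La_S=O(t^{A_{k-1}+\Ga(S)})\qquad\text{if } |S|=k.
\end{equation}
This is clear for $k=1$. For $k>1$ choose $i\ne j$ in $S$ with $\mu_j(S)+m_{ij}=\Ga(S)$. Then
\[
V(S)\,d\La_S=\pm V(S\setminus j)\,d\La_{S\setminus j}\wedge\psi_j(\La_j)\,d(\La_j-\La_i),
\]
and $\psi_j(\La_j)\,d(\La_j-\La_i)=O(t^{\Ga(S)})$. So \eqref{vand} follows by induction.

Expand the forms using $ds_r=\sum_iw_i\La_i^{r-1}d\La_i$. In (1) the coefficient of $d\La_S$ is an alternating polynomial in $(\La_i)_{i\in S}$, hence a multiple of $V(S)$. In (2) only sets $S\ni j$ occur, with coefficient a constant multiple of $V(S\setminus j)=O(t^{-\mu(S)}|V(S)|)$. Thus \eqref{vand} implies (1) and (2).

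For (3) take $S$ with $|S|=k$ and $\Ga(S)=\al_k$. Given bounded numbers $b_i$, $i\in S$, put $u_a=b_it^{\al_k}/\psi_i(\La_i)$ for $a\in C_i$, and $u_a=0$ for the remaining $a$. On $C_i$ the vector $u$ is constant and $O(t^{m_i(S)})$. Hence $u_a-u_{b}=O(t^{m_{ab}})$ for all $a\ne b$, and so $u=d\La(v)$ for a bounded vector $v$. By \eqref{lagr},
\[
\sum_aw_a\psi_j(\La_a)u_a=t^{\al_k}\sum_{i\in S}\big(w(C_i)\delta_{ij}+o(1)\big)b_i,\qquad j\in S.
\]
We can therefore choose bounded $b_i=b_i(t)$ for which all these sums equal $t^{\al_k}$. The $\psi_j$ are monic and form a basis of the polynomials of degree $<k$. It follows that $ds_r(v)=0$ for $r<k$ and $ds_k(v)=t^{\al_k}$. So the contraction of $\om_k$ with $v$ is $\pm t^{\al_k}\om_{k-1}$, and $|\om_k|\gtrsim t^{A_k}$ by induction.
\end{proof}

The passage from Lemma~\ref{minors} to the following normal form resembles the construction of Hsiang--Pati coordinates from principal Fitting ideals in \cite{BBGM}.

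\begin{lemma}\label{nf}
For each $\xi^0\in\Om$ there are holomorphic coordinates $(y_1,\dots,y_l,\tau)$ centered at $(\xi^0,0)$ such that, for $1\le j,k\le l$,
\begin{align}
s_k&=G_k(\tau)+\sum_{i<k}t^{\al_i}y_i\,G_{ki}(y_1,\dots,y_i,\tau)+t^{\al_k}y_k,\label{nf1}\\
\La_j&=H_j(\tau)+\sum_{i\le l}t^{\be_i}y_i\,H_{ji}(y_1,\dots,y_i,\tau),\label{nf2}
\end{align}
with holomorphic $G_k,G_{ki},H_j,H_{ji}$. Such formulas still hold if $y_k$ is replaced by $y_k-Y(\tau)$, where $Y$ is holomorphic and $Y(0)=0$.
\end{lemma}

\begin{proof}
Suppose that $y_1,\dots,y_{k-1}$ have been found with $dy_1\wedge\dots\wedge dy_{k-1}=t^{-A_{k-1}}\om_{k-1}$. By \ref{minors}(3) we can complete them to centered coordinates $(y_1,\dots,y_{k-1},x,\tau)$. By \ref{minors}(1), $\p s_k/\p x$ is divisible by $t^{\al_k}$. Hence $y_k=t^{-\al_k}(s_k-s_k|_{x=0})$ is holomorphic, and $dy_1\wedge\dots\wedge dy_k=t^{-A_k}\om_k$.

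In the resulting coordinates, $s_k-t^{\al_k}y_k$ depends only on $y_1,\dots,y_{k-1},\tau$. By \ref{minors}(1) and (2), $\p s_k/\p y_i$ is divisible by $t^{\al_i}$, and $\p\La_j/\p y_i$ by $t^{\be_i}$. These three properties survive the translation. They give \eqref{nf1} and \eqref{nf2} if we set $y_l,y_{l-1},\dots,y_1$ equal to $0$ one after the other.
\end{proof}

\section{Differentiable roots with finite order of contact}\label{sec:fin}

\begin{theorem}\label{main}
Let $P$ be a $C^p$-curve with finite order of contact at $0^+$, and let $p\ge\Th_q$. Then for each root $\la_j$ there is a polynomial $L_j$ in $t^{1/N}$ such that
\begin{equation}\label{puiseux}
(\la_j-L_j)^{(r)}(t)=o(t^{q-r})\quad\text{as } t\searrow0,\qquad 0\le r\le q.
\end{equation}
If the assumptions hold at $0^+$ and at $0^-$, then a continuous root is $C^q$ near $0$ if and only if it has a Taylor expansion of order $q$ at $0$.
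\end{theorem}

\begin{proof}
The second assertion follows from the first. Indeed, if $\la_j=\pi+o(t^q)$, then all exponents in $L_j-\pi$ exceed $q$, and so $(\la_j-\pi)^{(r)}\to0$ for $r\le q$.

For small $t>0$ define $\xi(t)$ by $\La_j(\xi(t),\tau)=\la_j(t)$, where $\tau=t^{1/N}$. This curve is continuous and bounded. Its limit set $X$ for $t\searrow0$ is a compact connected subset of $\Om$. The functions $\si_k(t)=s_k(\xi(t),\tau)$ are polynomials in the coefficients of $P$, so they are $C^p$ up to $t=0$.

A \emph{chart} consists of coordinates as in Lemma~\ref{nf} centered at some $\xi^0\in X$, a number $0<\rho<1$, and an open neighborhood $U$ of $\xi^0$. We require that, for small $\tau$, the coordinate domain contains $U$ and the polydisc $\{|y_i|\le2\rho\}$, and that $|y_i|<\rho$ on $U$.

The curve $\xi(t)$ may leave $U$ infinitely often. In place of its coordinates we use the functions $x_k(t)$ obtained by solving \eqref{nf1} successively for $y_1,y_2,\dots$, with $\si_k(t)$ on the left. Thus $x_k$ is defined and $C^p$ wherever $t>0$ is small and $|x_i|<2\rho$ for all $i<k$. If $\xi\in U$ and $s_i(\xi,\tau)=\si_i(t)$ for $i<k$, then $y_i(\xi,\tau)=x_i(t)$ for $i<k$, and
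\begin{equation}\label{compare}
x_k(t)-y_k(\xi,\tau)=t^{-\al_k}\big(\si_k(t)-s_k(\xi,\tau)\big).
\end{equation}
In particular, $x(t)=y(\xi(t),\tau)$ if $\xi(t)\in U$. Let $\bar\si_k$ be the Taylor polynomial of degree $p$ of $\si_k$ at $0$, and let $B_k=\bar\si_k-G_k$, which is holomorphic in $\tau$. Then
\[
t^{\al_k}x_k=B_k+R_k,\qquad R_k=\si_k-\bar\si_k-\sum_{i<k}t^{\al_i}x_i\,G_{ki}(x_1,\dots,x_i,\tau).
\]
Let $\kappa$ be the largest index with $\al_\kappa\le p$.

\begin{claim*}[1]
The coordinates can be chosen so that, for $k\le\kappa$, the function $x_k$ is defined for all small $t>0$ and $x_k^{(r)}=o(t^{p-\al_k-r})$ for $0\le r\le p$.
\end{claim*}

If this holds for the indices below $k$, then $R_k^{(r)}=o(t^{p-r})$ for $r\le p$, by the chain rule. Along a sequence with $\xi(t)\to\xi^0$ we have $x_k\to0$, hence $Y=t^{-\al_k}B_k\to0$. So the meromorphic function $Y(\tau)$ is holomorphic and vanishes at $0$. After replacing $y_k$ by $y_k-Y$ we have $x_k=t^{-\al_k}R_k$. This proves Claim~(1).

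We choose $\rho$ and $U$ after these translations, and we fix a cover of $X$ by finitely many such charts, say $K$ of them.

\begin{claim*}[2]
Let $U$ be a chart of the cover, let $t_\nu\searrow0$ with $\xi(t_\nu)\to\xi^1\in U$, and let $k>\kappa$. For every $M>0$, the functions $v\mapsto x_k(t_\nu+v\,t_\nu^{\al_k/p})$ are defined on $[-M,M]$ for large $\nu$ and converge in $C^p([-M,M])$ to the constant $y_k(\xi^1,0)$.
\end{claim*}

We first note what the claims imply. Let $F$ be one of the functions $G_{ki}$, $H_{ji}$, let $b\ge0$, and put $\Phi=t^bx_iF(x_1,\dots,x_i,\tau)$. If the claims hold for the indices $\le i$, then
\begin{equation}\label{terms}
\begin{aligned}
&\Phi^{(r)}=o(t^{b+p-\al_i-r})\quad(0\le r\le p)&&\text{if } i\le\kappa,\\
&\Phi=O(t^b),\quad\Phi^{(r)}=o(t^{b-r\al_i/p})\quad(1\le r\le p)&&\text{if } i>\kappa.
\end{aligned}
\end{equation}
The second line holds uniformly for $|t-t_\nu|\le Mt_\nu^{\al_i/p}$, because $t_\nu^{-b}\Phi$ converges in $C^p$ to a constant as a function of the rescaled variable.

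We prove Claim~(2) by induction on $k$, for all charts and sequences at once. Let $J_\nu=\{t:|t-t_\nu|\le Mt_\nu^{\al_k/p}\}$. The main point is the bound
\begin{equation}\label{chain}
\limsup_\nu\,\sup_{J_\nu}|x_k|\le2K+1.
\end{equation}
To prove it, we may pass to a subsequence for which $\xi(J_\nu)$ converges in the Hausdorff metric. The limit $X'\subseteq X$ is connected and contains $\xi^1$. Let $U'$ be a chart containing a point $\xi^2\in X'$, and mark its data by a prime. There are $t_\nu'\in J_\nu$ with $\xi(t'_\nu)\to\xi^2$. By Claim~(1) and the induction hypothesis, $x_i'\to y_i'(\xi^2,0)$ uniformly on $J_\nu$ for $i<k$. In particular, $x_k'$ is defined on $J_\nu$.

Suppose that $\xi^2$ also lies in a chart $U''$. For $t\in J_\nu$ let $\xi^*$ be the point with $y_i'(\xi^*,\tau)=x_i'(t)$ for $i<k$ and $y_i'(\xi^*,\tau)=y_i'(\xi^2,0)$ for $i\ge k$. It tends to $\xi^2$ uniformly in $t$, so it lies in $U'\cap U''$ for large $\nu$. Moreover, $s_i(\xi^*,\tau)=\si_i(t)$ for $i<k$. The right side of \eqref{compare} does not depend on the chart. Hence $|x_k'-x_k''|\le2$ on $J_\nu$.

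Since $X'$ is connected, every chart that meets $X'$ is joined to $U$ by at most $K$ such steps. For large $\nu$ and $t\in J_\nu$, the point $\xi(t)$ lies in one of these charts, and in that chart $|x'_k(t)|\le1$. This proves \eqref{chain}.

By \eqref{terms} with $b=\al_i$, we have $R_k=o(t^p)$ and $R_k^{(p)}=o(1)$ on $J_\nu$. As $\al_k>p$, it follows that $B_k=o(t^p)$ along $t_\nu$. So all exponents of the Puiseux series $B_k$ exceed $p$, and $(t^{\al_k}x_k)^{(p)}=o(1)$ on $J_\nu$. Consider $(t/t_\nu)^{\al_k}x_k(t)$ as a function of $v$. Its $p$th derivative tends to $0$ locally uniformly. Hence it differs from its Taylor polynomial of degree $p-1$ at $v=0$ by $o(1)$ in $C^p([-M,M])$, for every $M$. The bound \eqref{chain} does not depend on $M$. So these polynomials form a bounded sequence, and each of its limits is bounded on $\R$, hence constant. The constant is $\lim x_k(t_\nu)=y_k(\xi^1,0)$. This proves Claim~(2).

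Now we use $p\ge\Th_q$. Given $i$, choose $S$ with $|S|=i$ and $\ga(S)=\be_i$. Then $\Ga(S)\ge\al_i$, and therefore
\[
\begin{aligned}
p&\ge q+\Ga(S)-\ga(S)\ge q+\al_i-\be_i&&\text{if }\be_i\le q,\\
p&\ge q\,\Ga(S)/\ga(S)\ge q\al_i/\be_i&&\text{if }\be_i>q.
\end{aligned}
\]
If $i\le\kappa$, we get $\be_i+p-\al_i\ge q$ in both cases. If $i>\kappa$, only the second case is possible, and $\be_i-r\al_i/p\ge(q-r)\al_i/p\ge q-r$ for $r\le q$. So \eqref{nf2} and \eqref{terms} with $b=\be_i$ give
\[
(\la_j-H_j)^{(r)}(t_\nu)=o(t_\nu^{q-r}),\qquad0\le r\le q,
\]
whenever $t_\nu\searrow0$ and $\xi(t_\nu)$ converges to a point of $U$. If two charts have a point of $X$ in common, their series $H_j$ therefore agree up to and including order $t^q$. Since $X$ is connected, this truncation $L_j$ is the same for all charts. Every sequence $t_\nu\searrow0$ has a subsequence along which $\xi(t_\nu)$ converges, and \eqref{puiseux} follows.
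\end{proof}

\begin{remarks}
(1) If all $m_{ij}$ equal $m$, then $\Th_q=q+(l-1)\min\{q,m\}$. For $m\in\N$ the theorem of \cite{R14} requires $\max\{nm,\,q+(n-1)m\}$ derivatives.

(2) In the first example of Section~9 of the arXiv version of \cite{R14} it is stated that the $C^4$-function equal to $t^5(1+\sin^2\log t)$ for $t>0$, and to $0$ for $t\le0$, has no $C^2$ square root. This would contradict Theorem~\ref{main}, but it is a slip: the second derivative of $t^{5/2}(1+\sin^2\log t)^{1/2}$ is $O(t^{1/2})$.
\end{remarks}

\section{Differentiable roots with arbitrary order of contact}\label{sec:arb}

\subsection{Test sets}
Let $\la$ be a continuous root of $P$. Let $0=r_1(t)\le\dots\le r_n(t)$ be the distances from $\la(t)$ to the roots of $P(t,\cdot)$, counted with multiplicity. They are continuous. A closed set $Z\subseteq I$ is a \emph{test set} for $\la$ if the multiplicity of $\la$ is locally constant off $Z$ and, for some $K$ and all $k$,
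\[
\min\{r_k(s),r_k(s')\}\le Kr_k(t)\qquad\text{if } s<t<s' \text{ and } [s,s']\cap Z=\emptyset.
\]
Every continuous root has a natural test set, with $K=1$: the closure of the set of points at which some $r_k$ has a local minimum without being locally constant. Indeed, off this set the zeros of $r_k$ form an open and closed set. And if the inequality failed, the leftmost minimum point of $r_k$ in $[s,s']$ would belong to the set.

We say that $\la$ has \emph{uniform Taylor expansions of order $q$ along $Z$} if there are polynomials $\pi_a$, $a\in Z$, of degree $\le q$ with the following property. For all $t_0\in Z$ and $\ep>0$ there is a neighborhood $W$ of $t_0$ such that $|\la(t)-\pi_a(t)|\le\ep|t-a|^q$ for $a\in Z\cap W$ and $t\in W$.

We begin with an interior estimate. It concerns sequences, whose index is suppressed. The symbols $O$, $o$ and $\lesssim$ refer to this index.

\begin{proposition}\label{interior}
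Let $\la$ be a continuous root of a $C^p$-curve $P$. Consider sequences of points $t\to t_0\in I$, of positive numbers $h\to0$, and of polynomials $\pi$ of degree $\le q$ with bounded coefficients. Let $J=[t-h,t+h]$ and assume:
\begin{enumerate}
\item $\sup_J|\la-\pi|=o(h^q)$, and $\la$ has constant multiplicity on $J$.
\item For each $k$ we have $r_k\lesssim r_k(t)$ on a half of $J$, which may depend on $k$.
\item $r_k(t)\cdots r_n(t)\gtrsim\min\{h,r_k(t)^{1/q}\}^{p-q}$ whenever $r_k(t)>0$.
\end{enumerate}
Then $(\la-\pi)^{(j)}(t)=o(h^{q-j})$ for $0\le j\le q$.
\end{proposition}

\begin{proof}
We may pass to subsequences freely. So let the multiplicity $w$ be fixed. Put $f_k=r_k(t)$, $E_k=f_{k+1}\cdots f_n$, $E_n=1$, and
\[
c_i(s,z)=\p_z^iP(s,z)/i!,\qquad c_i[\phi](s)=c_i(s,\phi(s)).
\]
Let $\mathcal B$ be a compact set of polynomials of degree $\le q$ which contains the unit ball around each $\pi$. By equicontinuity, $\om=\sup_{\phi\in\mathcal B}\max_i\osc_Jc_i[\phi]^{(p)}$ tends to $0$. Choose positive $\ep\to0$ so slowly that $\om\le\ep^{p/q}$ and $\sup_J|\la-\pi|\le\eta:=\ep h^q$. Define
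\[
\eta_k=\min\{\eta,f_k\}\quad(k\le n),\qquad\eta_{n+1}=\eta,\qquad h_k=(\eta_k/\ep)^{1/q}\le h.
\]
By (3), $\eta_{k+1}E_k\gtrsim\eta_{k+1}^{p/q}$. Hence
\begin{equation}\label{oscsmall}
\om\,h_{k+1}^p\lesssim\eta_{k+1}E_k\lesssim E_i\qquad\text{for } w\le k\le i\le n.
\end{equation}
Call $k\in\{w,\dots,n\}$ a \emph{gap} if $\eta_k=o(\eta_{k+1})$. Then eventually $\eta_k=f_k$. We may assume that $\eta_k\asymp\eta_{k+1}$ for all other $k\ge w$. The smallest gap is $w$.

\begin{claim*}
For each gap $k$ there are polynomials $\phi$ of degree $\le q$ such that
\begin{gather}
(\phi-\pi)^{(j)}(t)=O(\ep h^{q-j})\quad(0\le j\le q),\qquad|\la(t)-\phi(t)|\lesssim\eta_{k+1},\label{A1}\\
\|c_i[\phi]\|_{h_{k+1}}\lesssim E_i\quad(i\ge k),\qquad\|c_{k-1}[\phi]\|_{h_{k+1}}\lesssim\eta_{k+1}E_k.\label{A2}
\end{gather}
\end{claim*}

Note that \eqref{A1} implies that eventually $\phi\in\mathcal B$.

\smallskip\noindent\textbf{The largest gap $k$.}
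Here $f_k\le\eta\lesssim f_i$ for $i>k$, and $\eta_{k+1}\asymp\eta$. We take $\phi=\pi$ and use downward induction, starting from $c_n=1$. Let $i\ge k$, and suppose that $\|c_j[\pi]\|_h\lesssim E_j$ for $j\ge i$. Put $R=\max\{\eta,f_i\}$. For $s$ in a half of $J$, the polynomial $P(s,\pi(s)+\cdot)$ has $i$ zeros of modulus $\lesssim R$. On this half, $|c_{i-1}[\pi]|\lesssim RE_i$ by Lemma~\ref{small}. By \eqref{oscsmall}, $\om h^p\lesssim\eta E_k\lesssim RE_i$. So Lemma~\ref{interp} gives $\|c_{i-1}[\pi]\|_h\lesssim RE_i$. This bound is $\asymp E_{i-1}$ if $i>k$, and it equals $\eta E_k$ if $i=k$.

\smallskip\noindent\textbf{A root of $\p_z^{k-1}P$.}
Suppose that the claim holds for a gap $k$. With $s=t+h_{k+1}v$ put
\[
G(v,\zeta)=\frac{c_{k-1}(s,\phi(s)+\eta_{k+1}\zeta)}{\eta_{k+1}E_k},\qquad\zeta_0=\frac{\la(t)-\phi(t)}{\eta_{k+1}}=O(1).
\]
Since $\eta_{k+1}\le f_i$ for $i>k$, \eqref{A2} shows that $G$ is a polynomial in $\zeta$ with coefficients bounded in $C^p([-1,1])$. For the same reason,
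\begin{equation}\label{A3}
|c_i(s,z)|\lesssim E_i\qquad\text{if } i\ge k,\ |s-t|\le h_{k+1},\ |z-\phi(s)|\lesssim\eta_{k+1}.
\end{equation}
As $k$ is a gap, Vieta's formulas give $|c_k(t,\la(t))|=(1+o(1))E_k$ and $|c_{k-1}(t,\la(t))|\lesssim f_kE_k$. So $|\p_\zeta G(0,\zeta_0)|\to k$ and $G(0,\zeta_0)\to0$. By the implicit function theorem there are constants $\delta,\theta>0$ and functions $g$, bounded in $C^p([-\delta,\delta])$, such that $G(v,g(v))=0$, $|g-\zeta_0|\le\theta/2$, and
\begin{equation}\label{ift}
|\zeta-g(v)|\lesssim|G(v,\zeta)|\qquad\text{for } |v|\le\delta,\ |\zeta-\zeta_0|\le\theta.
\end{equation}
The root $\psi(s)=\phi(s)+\eta_{k+1}g(v)$ of $\p_z^{k-1}P$ satisfies
\begin{equation}\label{psi}
|(\psi-\phi)^{(j)}(s)|\lesssim\ep h_{k+1}^{q-j}\qquad\text{for } |s-t|\le\delta h_{k+1},\ 0\le j\le q.
\end{equation}
If $k=w$, then $\la=\psi$ near $t$, and the proposition follows from \eqref{A1} and \eqref{psi}.

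\smallskip\noindent\textbf{The next gap.}
Let $k>w$, and let $k'$ be the largest gap below $k$. Then $f_i=\eta_i\asymp f_k$ for $k'<i\le k$, and $h_{k'+1}\le h_k=o(h_{k+1})$. Let $J'$ be a half of $[t-h_{k'+1},t+h_{k'+1}]$ on which $r_k\lesssim f_k$.

Let $s$ move in $J'$, starting from $t$, and put $\zeta(s)=(\la(s)-\phi(s))/\eta_{k+1}$. As long as $|\zeta(s)-\zeta_0|\le\theta$, Lemma~\ref{small} and \eqref{A3} give $|c_{k-1}(s,\la(s))|\lesssim f_kE_k$. Then $|\zeta(s)-g(v)|\lesssim f_k/\eta_{k+1}=o(1)$, by \eqref{ift}. So $|\zeta(s)-\zeta_0|$ never reaches $\theta$, and $|\la-\psi|\lesssim f_k$ on all of $J'$.

Let $\tilde\phi$ be the Taylor polynomial of degree $q$ of $\psi$ at $t$. By \eqref{psi}, $|\psi-\tilde\phi|\lesssim\ep h_k^q=f_k$ on $J'$. Thus $|\la-\tilde\phi|\lesssim f_k$ on $J'$, and $\tilde\phi$ satisfies \eqref{A1} for $k'$. On $J'$ we obtain from \eqref{A3} and Lemma~\ref{small} that
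\[
|c_i[\tilde\phi]|\lesssim E_i\quad(i\ge k),\qquad|c_i[\tilde\phi]|\lesssim f_k^{k-i}E_k\quad(i<k).
\]
The last bound is $\asymp E_i$ for $k'\le i<k$, and $\asymp\eta_{k'+1}E_{k'}$ for $i=k'-1$. Now Lemma~\ref{interp} and \eqref{oscsmall} give \eqref{A2} for $k'$. This proves the claim and the proposition.
\end{proof}

\begin{theorem}\label{crit}
Let $\la$ be a continuous root of a $C^p$-curve of degree $n$, and let $Z$ be a test set for $\la$. Assume that $p\ge nq$ or, more generally, that near each point of $Z$
\begin{equation}\label{cond}
r_k(t)\cdots r_n(t)\gtrsim\min\{\dist(t,Z),r_k(t)^{1/q}\}^{p-q}\qquad\text{if } t\notin Z,\ r_k(t)>0.
\end{equation}
Then $\la$ is $C^q$ if and only if it has uniform Taylor expansions of order $q$ along $Z$.
\end{theorem}

\begin{proof}
If $x\le1$ is the minimum in \eqref{cond}, the left side is at least $x^{q(n-1)}$. So $p\ge nq$ implies \eqref{cond}. The expansions are necessary by Taylor's theorem.

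Assume that they exist. For $j\le q$ put $\la^{[j]}=\la^{(j)}$ off $Z$, and $\la^{[j]}(a)=\pi_a^{(j)}(a)$ for $a\in Z$. We show that, for each $t_0\in Z$,
\begin{equation}\label{whitney}
\la^{[j]}(t)-\pi_{t_0}^{(j)}(t)=o(|t-t_0|^{q-j})\qquad\text{as } t\to t_0.
\end{equation}
This implies that $\la^{[q]}$ is continuous and that $(\la^{[j]})'=\la^{[j+1]}$ for $j<q$.

Let $a\in Z$ be a point nearest to $t$, so that $|a-t_0|\le2|t-t_0|$. Between $a$ and $t_0$ we have $\pi_a-\pi_{t_0}=o(|a-t_0|^q)$. Since these are polynomials of degree $\le q$, the $\pi_a$ have bounded coefficients and $(\pi_a-\pi_{t_0})^{(j)}(t)=o(|t-t_0|^{q-j})$. For $t\in Z$ this is \eqref{whitney}. Along a sequence of points $t\notin Z$, apply Proposition~\ref{interior} with $\pi=\pi_a$ and $h=|t-a|/2$.
\end{proof}

\section{Solvability in terms of the orders of contact}

Let $\la_1,\dots,\la_n$ parameterize the roots continuously near $0$. We call $P$ \emph{non-oscillating at $0$} if there is a constant $K$ such that, on either side of $0$, each distance $D=|\la_i-\la_j|$ vanishes identically or nowhere, and $D(s)\le KD(t)$ for $s$ between $0$ and $t$. This holds for finite order of contact and for definable curves, and it allows flat contact. On either side the parameterization is then unique up to a permutation, and $\{0\}$ is a test set for every continuous root.

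For finite order of contact, condition \eqref{cond} with $Z=\{0\}$ holds for all roots if and only if, on both sides and in the notation of \ref{numbers},
\[
p\ge\hat\Th_q:=q+\max_{i\ne j}\frac{q}{\max\{q,m_{ij}\}}\sum_{a:\,m_{aj}\le m_{ij}}w_am_{aj}.
\]

\begin{theorem}\label{solv}
Let $P$ be a $C^p$-curve which is non-oscillating at $0$. Assume that \eqref{cond} holds for every continuous root, with $Z=\{0\}$; for instance, let $p\ge nq$. The following are equivalent:
\begin{enumerate}
\item $P$ is $C^q$-solvable near $0$.
\item On either side of $0$, each $|\la_i-\la_j|$ is $O(|t|^q)$ or is $\asymp|t|^m$ for an integer $m<q$.
\end{enumerate}
If $P$ is hyperbolic, then both hold.
\end{theorem}

\begin{proof}
Taylor's theorem gives $(1)\Rightarrow(2)$. Assume that (2) holds or that $P$ is hyperbolic. By Theorem~\ref{crit} it suffices to prove the following claim. The induction is a variant of the one in \cite{AKLM98}.

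\begin{claim*}
For $0\le d\le q$, the roots can be renumbered on $t<0$ so that each $\la_i$ has a Taylor expansion of order $d$ at $0$.
\end{claim*}

The case $d=0$ is continuity. Let $d\ge1$, and let $\pi_i$ be the expansions of order $d-1$. Fix one of them, $\pi$. Put $S=\{i:\pi_i=\pi\}$, $s=|S|$, $u_i=\la_i-\pi$, and $\mu=\sum_{i\notin S}\operatorname{ord}_0(\pi_i-\pi)$. Write $P(t,\pi+z)=\sum_jc_j(t)z^j$, with $c_j\in C^p$. There is a constant $b\ne0$ such that, coefficientwise,
\begin{equation}\label{blow}
t^{-\mu}\sum_jc_j\,\rho^{j-s}z^j=b\prod_{i\in S}(z-u_i/\rho)+o(1)
\end{equation}
whenever $0\ne\rho(t)=o(t^{d-1})$ and $u_i=O(\rho)$ for $i\in S$. If $s<n$, apply \eqref{cond} to a root in $S$, with $k=s+1$. This gives $p\ge q+\mu$, which is trivial if $s=n$.

We first show that $u_i=O(t^d)$ for $i\in S$. Take $\rho=|t|^d+\max_S|u_i|$. By \eqref{blow}, $c_{s-1}=o(t^{\mu+d-1})$, and hence $c_{s-1}=O(t^{\mu+d})$. Suppose that $\rho/|t|^d\to\infty$ along a sequence. Along a subsequence, $u_i/\rho\to\zeta_i$ with $\max_S|\zeta_i|=1$, and $\sum_S\zeta_i=0$ by \eqref{blow}. So the $\zeta_i$ are not all equal. Thus some distance is $o(t^{d-1})$ but not $O(t^d)$, which contradicts (2).

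In the hyperbolic case we reach a contradiction as follows. Along the subsequence $r_s\asymp\rho$, so \eqref{cond} with $k=s$ gives $\rho|t|^\mu\gtrsim|t|^{p-q}$. Hence $p\ge\mu+2d$. Since $c_{s-2}=O(t^\mu\rho^2)=o(t^{\mu+2d-2})$, we have $c_{s-2}=at^{\mu+2d-1}+O(t^{\mu+2d})$ for some $a$. By \eqref{blow},
\[
c_{s-2}/(bt^\mu\rho^2)\to-\tfrac12\textstyle\sum_S\zeta_i^2<0,
\]
so $a\ne0$. But then $\rho/|t|^d\to\infty$ as $t\to0$ from either side. So the last limit relation holds along sequences on both sides, and $at^{2d-1}/b$ is negative on both. This is impossible.

Hence $Q_t(z)=\prod_{i\in S}(z-u_i/t^d)$ has bounded coefficients. Let $k$ be the least multiplicity of a root of any limit of $Q_t$ as $t\to0$, from either side. If $k<s$, then along a suitable sequence some root has $r_{k+1}\asymp\dots\asymp r_s\asymp|t|^d$, and \eqref{cond} gives
\[
p\ge q+\mu+(s-k)d\ge\mu+(s-k+1)d.
\]
For $k=s$ we know this already. For $j\le s-k+1$ the bounded function $c_{s-j}/t^{\mu+jd}$ therefore has a two-sided limit. By \eqref{blow} with $\rho=t^d$ and Lemma~\ref{wronski}, all limits of $Q_t$ coincide. So the continuous functions $u_i/t^d$, $i\in S$, converge on either side to the roots of one and the same polynomial. A renumbering within $S$ on $t<0$ makes the limits agree.
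\end{proof}

\begin{remarks}\label{rem:solv}
(1) Theorem~\ref{solv} contains the main theorem of \cite{R14}. Let $\Ga_0,\ga_0,\hat\Ga_0$ be the numbers of that paper at $0$. Under its assumptions the factorization algorithm ends, after power substitutions, with powers of linear factors. So $P$ has finite order of contact. Let $q=k+\ga_0$, where $k=0$ unless the tree is good. All contact orders below $q$ are integers, and induction along the tree gives
\[
\hat\Th_q\le q+\max_j\sum_{a\ne j}w_a\min\{q,m_{aj}\}\le k+\Ga_0.
\]
For $k=\infty$ argue as in Corollary~\ref{hyp}. In particular, $C^{\Ga_0}$ suffices also for bad trees, provided that $P$ has finite order of contact in the sense of \ref{numbers}.

(2) If the roots are simple for $t\ne0$, and the contact orders are all $\le q$ or all equal, then $\hat\Th_q=\Th_q$. In these cases the bound in Theorem~\ref{solv} is optimal, by Example~\ref{ex:opt}. In general we have not determined the least $p$ for which the contact orders alone force the Taylor expansions to exist. It can exceed $\Th_q$, see Example~\ref{ex:match}.
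\end{remarks}

\begin{corollary}\label{hyp}
Let $1\le q\le\infty$. A hyperbolic $C^{nq}$-curve of degree $n$ which is non-oscillating at every point is $C^q$-solvable.
\end{corollary}

\begin{proof}
Off a closed discrete set the multiplicities are locally constant. At a point of this set there are only finitely many ways to join the roots on the left to those on the right. By Theorem~\ref{solv}, one of them works for all finite orders $\le q$.
\end{proof}

\begin{corollary}\label{bad}
Let $T$ be a real analytic curve with simple roots for $t\ne0$. Let $\Ga^*$ and $\mu^*$ be the numbers $\Ga(S)$ and $\mu(S)$ for the set $S$ of all its roots. Let $P$ be a $C^p$-curve with the same $p$-jet at $0$, where $p\ge\Ga^*$, and let $q\le p-\mu^*$. Then $P$ is $C^q$-solvable near $0$ if and only if all contact orders of $T$ below $q$ are integers.
\end{corollary}

\begin{proof}
Consider the circle of radius $\ep|t|^{m_j(S)}$ about the $j$th root of $T$, with $\ep>0$ small. On it $|T|\gtrsim|t|^{\Ga^*}$ and $P-T=o(t^p)$. By Rouch\'e's theorem, $P$ has the same contact orders as $T$. Finally, $\hat\Th_q\le q+\mu^*$.
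\end{proof}

The definitions in \cite{R14} give $\ga_0\le\Ga^*-\mu^*$ and $\Ga^*\le\hat\Ga_0$. So in the third statement of its main theorem $1+\hat\Ga_0$ can be lowered to $\lceil\Ga^*\rceil$ for such curves.

\section{Examples}

The examples below show:
\begin{itemize}
\item The bound $\Th_q$ in Theorem~\ref{main} cannot be lowered for the contact data of any real analytic curve. With simple roots and all $m_{ij}=q$ we have $\Th_q=nq$. So $nq$ cannot be lowered in Theorem~\ref{crit} or Corollary~\ref{hyp} (Example~\ref{ex:opt}).
\item The bound $\Ga^*$ in Corollary~\ref{bad} cannot be lowered for any $T$ (Example~\ref{ex:bad}).
\item In Theorem~\ref{main}, integer contact orders do not guarantee the Taylor expansions (Example~\ref{ex:match}).
\end{itemize}

\begin{example}\label{ex:opt}
Let $T$ be a real analytic curve with distinct roots $\la_a$ of multiplicities $w_a$ for $t>0$, and let $p<\Th_q$. There are a set $S$ and a rational number $e>\max\{q,\ga(S)\}$ with $ep/q<e+\mu$, where $\mu=\mu(S)$. Choose $N$ so that $t^e$ and the $\la_a$ are holomorphic in $\tau$. We use the notation of \ref{config}, with $\la_a$ in place of $\La_a$. For $b\in\C^S$ put
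\[
u_a=b_it^{e+\mu}/\psi_i(\la_i)\quad(a\in C_i,\ i\in S),\qquad u_a=0\quad\text{for the remaining } a.
\]
Then $u_a=O(t^e)$. Since $e+\mu>\Ga(S)$, also $u_a=o(t^{m_i(S)})$ on $C_i$. So the $\la_a+u_a$ have the same contact orders as the $\la_a$. For a polynomial $g$ let
\[
\langle g\rangle=t^{-e-\mu}\sum_aw_a\int_{\la_a}^{\la_a+u_a}g(z)\,dz.
\]
By \eqref{lagr}, $\langle\psi_j\rangle$ is holomorphic in $(b,\tau)$ and equals $w(C_j)b_j$ at $\tau=0$. Hence the equations $\langle\psi_j\rangle=\chi$, $j\in S$, have a holomorphic solution $b(\chi,\tau)$ near the origin, with $b(0,\tau)=0$ and $b_j(\chi,0)=\chi/w(C_j)$.

Division by $\Psi=\prod_{i\in S}(z-\la_i)$ gives $z^{r-1}=g\Psi+\sum_j\theta_j\psi_j$. Here the coefficients of $g$ are bounded, and so is $\sum_j\theta_j$, which is a coefficient of the remainder. Also $\langle g\Psi\rangle$ is bounded, by \eqref{lagr}. Therefore $\langle z^{r-1}\rangle$ is holomorphic in $(\chi,\tau)$, and it vanishes for $\chi=0$. Replacing $\la$ by $\la+u$ changes the power sum $s_r$ by $t^{e+\mu}\langle z^{r-1}\rangle$.

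Now let $t_\nu=2^{-\nu}$ and substitute
\[
\chi(t)=\sum_{\nu\ge\nu_0}\chi_0\big((t-t_\nu)/t_\nu^{e/q}\big),
\]
where $\chi_0\ne0$ is a small real $C^\infty$-function with compact support and $\nu_0$ is large. The $k$th derivative of the change in $s_r$ is $O(t^{e+\mu-ke/q})$, which tends to $0$ for $k\le p$. So the curve $P$ equal to $\prod_a(z-\la_a-u_a)^{w_a}$ for $t>0$, and to $T$ for $t\le0$, is $C^p$. All $u_a$ are $o(t^q)$. But if $\mu_j(S)=\mu$, then $t_\nu^{-e}u_j(t_\nu+vt_\nu^{e/q})$ converges in $C^q$ to a non-zero multiple of $\chi_0(v)$. Hence $u_j^{(q)}\not\to0$, and \eqref{puiseux} fails for $P$.

If $T$ is $C^q$-solvable, the roots of $P$ have Taylor expansions of order $q$, and yet $P$ is not $C^q$-solvable. If $T$ is hyperbolic, so is $P$.
\end{example}

\begin{example}\label{ex:bad}
Let $T$ and $S$ be as in Corollary~\ref{bad}, and let $p<\Ga^*$. Choose $j$ with $\mu_j(S)+m_j(S)=\Ga^*$. As $t\searrow0$, $t^{-\Ga^*}T(t,\la_j+t^{m_j(S)}z)$ tends to a polynomial of degree $\ge2$. So $T(t,\cdot)$ has a critical point $\zeta(t)$, given by a Puiseux series, with critical value $v(t)=O(t^{\Ga^*})$. Let $\chi$ be smooth, supported in $(3/4,5/4)$, and equal to $1$ near $1$. With $t_\nu=2^{-\nu}$ put $P=T-f$, where
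\[
f(t)=\sum_{\nu\ge\nu_0}\chi(t/t_\nu)\big(a_\nu+b_\nu(t-t_\nu)\big),\qquad b_\nu=v'(t_\nu)+t_\nu^{\Ga^*},\quad|a_\nu-v(t_\nu)|\le t_\nu^{\Ga^*}.
\]
Then $P$ is $C^p$ and has the same $p$-jet at $0$ as $T$. A multiple root occurs only where $f(t)$ is a critical value of $T(t,\cdot)$. So the roots are simple for $t\ne0$ if each $a_\nu$ avoids finitely many smooth curves in $\C$. As $a_\nu\to v(t_\nu)$, a root of $P(t_\nu,\cdot)$ tends to $\zeta(t_\nu)$. At this root $\p_zP\to0$, while $\p_tP\to-t_\nu^{\Ga^*}$. We can thus choose $a_\nu$ so that the root has derivative of modulus $\ge\nu$ at $t_\nu$. Then the roots of $P$ admit no Lipschitz parameterization near $0$.

The discriminant of $P$ is not flat at $0$, because $P=T$ between the bumps. If $p\ge\Ga_0$, then $P$ also has the same admissible tree as $T$. For instance, each root of $T=(z^2-t^3)^2-t^8$ has the contact orders $\frac32,\frac32,\frac52$ with the others, and $\ga_0=1$, $\Ga_0=6$, $\hat\Ga_0=16$, $\Ga^*=8$. To obtain $C^1$-roots from the jet of $T$, the theorem of \cite{R14} asks for $17$ derivatives. In fact $8$ suffice, and $7$ do not.
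\end{example}

\begin{example}\label{ex:match}
The curve $(z-|t|)^2(z+2|t|)=z^3-3t^2z+2|t|^3$ is $C^2$ and has contact order $1$. Its double root is not differentiable at $0$. Here $\Th_1=2$ and $\hat\Th_1=3$.
\end{example}

\end{document}
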